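\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Ex}{\mathop{\bf E\/}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Counting independent sets in graphs without large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cooper and Mubayi showed that a graph with $n$ vertices and average degree $d$ has $\exp(\Omega(\frac nd\log d))$ independent sets, and that a triangle-free one has $\exp(\Omega(\frac nd\log^2 d))$. We find the asymptotically exact law between these extremes. If $r\le d$ exceeds every power of $\log d$, then the minimum number of independent sets in a $K_r$-free graph of average degree at most $d$ is
\[
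\exp\Big((1+o(1))\frac nd\sum_{j\ge0}\max\{\log d-j\log r,\,0\}\Big).
\]
When $r$ is a power of $d$, we also find the exponent of the minimum number of independent sets of a given size. Disjoint unions of very dense random graphs attain these minima.
\end{abstract}

\section{Introduction}

A set of vertices in a graph $G$ is independent if it spans no edge, and $\alpha(G)$ is the largest size of such a set. Throughout, $G$ has $n$ vertices and average degree at most $d$, and logarithms are natural. Tur\'an's theorem gives $\alpha(G)\ge n/(d+1)$, with equality for disjoint cliques, so any improvement needs a hypothesis such as a bound on the clique number.

For triangle-free graphs, Ajtai, Koml\'os and Szemer\'edi \cite{AKS} gained a factor of order $\log d$, and Shearer \cite{Sh} obtained $(1-o(1))\frac nd\log d$. Ajtai, Erd\H os, Koml\'os and Szemer\'edi \cite{AEKS} conjectured a gain of the same order for $K_r$-free graphs with $r$ fixed. This was recently proved by OpenAI \cite{OAI}, and Kang refined the bound to $\Omega(\frac{n\log d}{rd})$ (see \cite{DDMNS}). For large $r$, the colouring theorem of Bonamy, Kelly, Nelson and Postle \cite{BKNP} gives $\Omega(\frac nd\sqrt{\log d/\log r})$. Our subject is the corresponding counting problem.

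\begin{definition}
Let $i(G)$ be the number of independent sets of $G$, and let $i_k(G)$ be the number of them with exactly $k$ vertices. For $x>0$ and $r>1$, put
\[
\Phi(x,r)=\sum_{j\ge0}\max\{\log x-j\log r,\,0\}=\max_{k\in\mathbb Z_{\ge0}}\Big(k\log x-\binom k2\log r\Big).
\]
\end{definition}

Cooper and Mubayi \cite{CM} proved that $\log i(G)=\Omega(\frac nd\log^2d)$ for triangle-free graphs, and contrasted this with the order $\frac nd\log d$ for arbitrary graphs. The leading constants at both ends are now known. Among regular graphs, disjoint cliques minimise $i(G)$ \cite{CR}. For triangle-free graphs the constant is $1/2$. This is due to Davies, Jenssen, Perkins and Roberts \cite{DJPR} for maximum degree, and to Buys, van den Heuvel and Kang \cite{BHK} for average degree. Davies \cite{Da} extended the latter bound to graphs with sparse neighbourhoods. We know of no earlier asymptotically sharp result for intermediate clique numbers, where neighbourhoods may be almost complete.

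\begin{thm}[{\bf Main Result}]\label{main}
Let $d\to\infty$, and let $r=r(d)\le d$ satisfy $\log r/\log\log d\to\infty$. Every $K_r$-free graph $G$ with $n$ vertices and average degree at most $d$ satisfies
\[
\log i(G)\ge(1-o(1))\,\frac nd\,\Phi(d,r).
\]
If $n/d\to\infty$, then some such graph satisfies $\log i(G)\le(1+o(1))\frac nd\Phi(d,r)$.
\end{thm}

For $r=d^{o(1)}$ the minimum of $\log i(G)$ is therefore $(\frac12+o(1))\frac{n\log^2d}{d\log r}$. For $r=d^c$ it is $\frac nd\log d$ times a piecewise linear function of $c$, with a corner at each of $\frac12,\frac13,\dots$. In this second range we can separate the independent sets by size.

\begin{thm}\label{sizes}
Fix $0<c\le1$ and $0<y<\lceil1/c\rceil$. Let $d\to\infty$ and $n/d\to\infty$, and put $r=\lfloor d^c\rfloor$ and $k=\lfloor yn/d\rfloor$. Over $K_r$-free graphs with $n$ vertices and average degree at most $d$,
\[
\min_G i_k(G)=d^{(\psi+o(1))n/d},\qquad\text{where }\ \psi=\int_0^y(1-c\lfloor x\rfloor)\,dx .
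\]
\end{thm}

When $1/c$ is not an integer, this covers the whole range of interest. Brada\v c \cite{Br} proved that $R(s,t)=\Omega_s(t^{s-1}/\log^{2s-4}t)$ for fixed $s\ge3$. Taking $s=\lceil1/c\rceil+1$ gives a $K_r$-free graph on $\lfloor d\rfloor$ vertices with independence number at most $\lceil 1/c\rceil$. Disjoint copies of it show that the minimum is zero for $y>\lceil1/c\rceil$.

The upper bounds in both theorems come from one construction. Put $D=\lfloor d\rfloor$ and $q=3\log D/(r-1)$, so that $\log(1/q)=(1-o(1))\log r$. Form $H$ from $K_D$ by deleting each edge independently with probability $q$. The probability that $H$ contains $K_r$ is at most $D^re^{-q\binom r2}=D^{-r/2}$. For any $\lambda>0$,
\[
\Ex\sum_j\lambda^ji_j(H)\le\sum_j\frac{(\lambda d)^jq^{\binom j2}}{j!}\le e^{1+\Phi(\lambda d,1/q)}.
\]
By Markov's inequality some $K_r$-free $H$ exceeds the right side by a factor of at most $e$. Let $G$ be induced by $n$ vertices of $\lceil n/D\rceil$ disjoint copies of this $H$. Then
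\begin{equation}\label{upper}
\log\sum_j\lambda^ji_j(G)\le(1+o(1))\frac nd\big(2+\Phi(\lambda d,1/q)\big).
\end{equation}
For Theorem \ref{main}, take $\lambda=1$. An integer $k$ attaining $\Phi(d,1/q)$ has $(k-1)\log(1/q)\le\log d$, and hence $\binom k2\log(1/q)\le\Phi(d,1/q)$. It follows that $\Phi(d,r)\ge(1-o(1))\Phi(d,1/q)$, as required. For Theorem \ref{sizes}, put $J=\lfloor y\rfloor$ and $\lambda=d^{cJ-1}$. The term $j=k$ in \eqref{upper} gives the exponent $y(1-cJ)+c\binom{J+1}2$, which equals $\psi$.

For the lower bounds we allow a random set to span edges, but charge a penalty for each one. Given all but two of its vertices, the last two are nearly independent samples from one weighting of $G$, and Tur\'an's theorem applies to that weighting. Once the penalty is somewhat larger than $\log r$, this shows that edges lying in many triangles can be forbidden outright at almost no further cost. The other edges are handled as in the triangle-free case.

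Section \ref{general} uses this idea to prove an explicit inequality for every $r$, which settles the range $r=d^{o(1)}$. Section \ref{poly} treats powers of $d$. We do not obtain the sharp constant for bounded or polylogarithmic $r$, and our results do not improve Shearer's bound for triangle-free graphs. We expect the formula to persist for slowly growing $r$.

\begin{conj}
The lower bound in Theorem \ref{main} holds whenever $r\le d$ and $r\to\infty$.
\end{conj}

Sums over pairs $u,v$ are ordered. We write $u\sim v$ for adjacency, and $u\not\sim v$ includes the case $u=v$.

\section{General case}\label{general}

The absence of $K_r$ enters the lower bounds only through the next lemma.

\begin{lemma}\label{turan}
Let $G$ be $K_r$-free, and let $M(u,v)=\sum_zf_z(u)f_z(v)$ for finitely many nonnegative functions $f_z$ on $V(G)$. For all nonnegative weights $\lambda_v$,
\[
\sum_{u\sim v}M(u,v)\lambda_u\lambda_v\le r\sum_{u\not\sim v}M(u,v)\lambda_u\lambda_v .
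\]
\end{lemma}

\begin{proof}
The Motzkin--Straus theorem \cite{MS} states that $\sum_{u\sim v}x_ux_v\le(1-\frac1{r-1})(\sum_vx_v)^2$ for $x\ge0$. Equivalently, $\sum_{u\sim v}x_ux_v\le(r-2)\sum_{u\not\sim v}x_ux_v$. Put $x_v=f_z(v)\lambda_v$ and sum over $z$.
\end{proof}

\begin{thm}\label{allr}
Let $r\ge3$, $L\ge2$ and $\kappa=\log(140rL^2)$. If $G$ is a $K_r$-free graph on $n$ vertices, then for all weights $\rho_v\ge0$,
\[
\log i(G)\ge\sum_v\rho_v\log\frac1{2\rho_v}-\frac\kappa2\sum_{u\sim v}\rho_u\rho_v-ne^{-L}.
\]
\end{thm}

Maximising an entropy-minus-edges functional and then deleting a neighbourhood is the method of Davies \cite{Da} and OpenAI \cite{OAI}, and \eqref{triangles} below is a form of their deletion calculation. The additional step here is to optimise the edge penalties as well. This lets us use Lemma \ref{turan} in place of a bound on the number of triangles.

\begin{proof}
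Write $V=V(G)$. For weights $w:V\to[0,\frac12]$ and a symmetric penalty $b:V\times V\to[0,\infty)$, let
\[
Z(w,b)=\sum_{\ell\ge0}\frac1{\ell!}\sum_{v_1,\dots,v_\ell\in V}\ \prod_iw_{v_i}\prod_{i<j}e^{-b(v_i,v_j)}.
\]
Then $1\le Z\le e^{n/2}$. Choose a random list $(v_1,\dots,v_\ell)$ with probability proportional to its term in this sum, and put
\[
\lambda_u=w_u\exp\Big(-\sum_ib(u,v_i)\Big),\qquad\pi_u=\Ex\lambda_u,\qquad P(u,v)=e^{-b(u,v)}\Ex[\lambda_u\lambda_v].
\]
Appending $u$ to a list multiplies the product in its term by $\lambda_u$. Hence $\pi_u$ is the expected number of entries equal to $u$, and $P(u,v)$ is the expected number of pairs $i\ne j$ with $(v_i,v_j)=(u,v)$. For the same reason, when $w_u>0$,
\begin{equation}\label{ident}
\frac{Z(we^{-b(u,\cdot)},b)}{Z(w,b)}=\frac{\pi_u}{w_u},\qquad\sum_vb(u,v)P(u,v)=\Ex\Big[\lambda_u\log\frac{w_u}{\lambda_u}\Big].
\end{equation}

Put $a=\log(50rL^2)$, so that $2\le a\le\kappa-1$. Define $\phi(x)=x$ for $x\le a$ and $\phi(x)=a+1-e^{a-x}$ for $x\ge a$. Then $\phi\le a+1$ and $\phi'(x)=\min\{1,e^{a-x}\}$. With $K(u,v)=\phi(b(u,v))$, let
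\[
Q(\rho;w,b)=\sum_v\rho_v\log\frac{w_v}{\rho_v}-\frac12\sum_{u,v}K(u,v)\rho_u\rho_v,\qquad F(w,b)=\max_{\rho\ge0}Q(\rho;w,b),
\]
where $\rho_v=0$ if $w_v=0$. The maximum may be taken over $\rho_v=w_v\xi_v$ with $0\le\xi_v\le1$, so $F$ is continuous.

Fix $B>a$. Let $\Omega$ be the compact set of pairs $(w,b)$ with $b(u,v)\le B$ for $u\sim v$ and $b(u,v)\le1$ for $u\not\sim v$. We claim that
\begin{equation}\label{claim}
\log Z(w,b)\ge F(w,b)-ne^{-L}\qquad\text{on }\Omega.
\end{equation}
This implies the theorem. Indeed, take $w\equiv\frac12$, and take $b=B$ on edges and $b=0$ elsewhere. As $B\to\infty$, $Z$ tends to $\sum_I(e^{1/2}-1)^{|I|}\le i(G)$, where $I$ ranges over the independent sets.

Suppose that \eqref{claim} fails. Let $(w,b)$ minimise $\log Z-F$ on $\Omega$, and let $\rho$ attain $F(w,b)$. We ignore vertices with $w_v=0$. All other vertices have $\rho_v>0$, and differentiating $Q$ gives
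\[
D_v:=\log\frac{w_v}{\rho_v}=1+(K\rho)_v .
\]
By minimality, for all $(w',b')\in\Omega$ and all $\rho'$,
\begin{equation}\label{compare}
\log Z(w',b')-\log Z(w,b)\ge Q(\rho';w',b')-Q(\rho;w,b).
\end{equation}

\medskip\noindent{\bf Small changes.} Take $\rho'=\rho$ in \eqref{compare}. Decreasing $w_v$ slightly gives
\begin{equation}\label{marg}
\pi_v\le\rho_v .
\end{equation}
The derivatives of $\log Z$ and $Q$ with respect to $b(u,v)$ are $-P(u,v)$ and $-\phi'(b(u,v))\rho_u\rho_v$, both halved if $u=v$. Let $S_v=\{u:b(u,v)\ge a\}$, which is a set of neighbours of $v$. We may decrease $b(u,v)$ when $u\in S_v$, and we may increase it when $u\not\sim v$ and $b(u,v)<1$. Therefore
\begin{align}
\Ex[\lambda_u\lambda_v]&\ge e^a\rho_u\rho_v&&\text{if }u\in S_v,\label{strong}\\
P(u,v)&\le\rho_u\rho_v&&\text{if }u\not\sim v\text{ and }b(u,v)<1.\label{weak}
\end{align}

\medskip\noindent{\bf Deleting a neighbourhood.} Fix $v$. Take $w'=we^{-b(v,\cdot)}$ and $b'=b$, and let $\rho'$ be zero on $S_v$ and equal to $\rho$ elsewhere. By \eqref{ident} and \eqref{marg}, the left side of \eqref{compare} is at most $-1-(K\rho)_v$. Using $D_u=1+(K\rho)_u$, the right side equals
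\[
-\sum_{u\in S_v}\rho_u-\sum_{u\notin S_v}b(v,u)\rho_u-\frac12\sum_{u,z\in S_v}K(u,z)\rho_u\rho_z .
\]
The first two sums add up to at most $(K\rho)_v$. Thus, for every $v$,
\begin{equation}\label{triangles}
\sum_{u,z\in S_v}K(u,z)\rho_u\rho_z\ge2 .
\end{equation}

\medskip\noindent{\bf Applying Tur\'an's theorem.} Put $M(u,v)=\sum_z\rho_zK(z,u)K(z,v)$. Since $K(z,v)\ge a$ for $z\in S_v$, \eqref{strong} and \eqref{triangles} give the first inequality in
\begin{equation}\label{key}
2ae^a\sum_v\rho_v\le\sum_{u\sim v}M(u,v)\Ex[\lambda_u\lambda_v]\le er\sum_{u\not\sim v}M(u,v)P(u,v).
\end{equation}
The second follows from Lemma \ref{turan}, because $b\le1$ on non-adjacent pairs.

By \eqref{weak}, the pairs with $b(u,v)<1$ contribute at most $\sum_z\rho_z(K\rho)_z^2\le\sum_z\rho_zD_z^2$ to the last sum. For the pairs with $b(u,v)=1$, note that $M(u,v)\le(a+1)D_u$. The function $x\log(w_u/x)$ is concave, and it increases on $(0,w_u/e]$. Since $\pi_u\le\rho_u\le w_u/e$, \eqref{ident} and Jensen's inequality give $\sum_vb(u,v)P(u,v)\le\rho_uD_u$. So these pairs contribute at most $(a+1)\sum_u\rho_uD_u^2$. As $a+2\le2a$, \eqref{key} yields
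\begin{equation}\label{almost}
e^a\sum_v\rho_v\le er\sum_v\rho_vD_v^2 .
\end{equation}

Finally, if $D_v>4L$, then $\rho_vD_v\le\rho_vD_v^2\le16L^2e^{-4L}\le\frac12e^{-L}$. Since \eqref{claim} fails and $Z\ge1$,
\[
ne^{-L}<F(w,b)\le\sum_v\rho_vD_v\le4L\sum_v\rho_v+\tfrac12ne^{-L}.
\]
Hence $\frac12ne^{-L}<4L\sum_v\rho_v$, and so $\sum_v\rho_vD_v^2\le(16L^2+4L)\sum_v\rho_v\le18L^2\sum_v\rho_v$. Now \eqref{almost} gives $e^a\le18erL^2<50rL^2$, a contradiction.
\end{proof}

Take $L=2\log d$ and $\rho_v=(\log d)/(\kappa d)$ for all $v$. Uniformly for $3\le r\le d$, we obtain
\begin{equation}\label{quadratic}
\log i(G)\ge(1-o(1))\,\frac{n\log^2d}{2d\,\log(560\,r\log^2d)} .
\end{equation}

\section{Polynomial clique number}\label{poly}

In this section we prove the lower bound in Theorem \ref{sizes} and then deduce Theorem \ref{main}. We begin with the edges that lie in few triangles. The weight process in the next proof follows the ideas of Johansson and of Martinsson and Steiner \cite{MaSt}. What we need from it is that it does not increase the density of the remaining edges.

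\begin{lemma}\label{process}
Let $H$ be a graph in which some edges are called light, and suppose that no light edge lies in a triangle. For $0<x<\eps<1$, there is a random set $U\subset V(H)$ spanning no light edge such that
\[
\Ex|U|\ge(1-\eps)x|V(H)|-\frac{2x^2e(H)}{\log(\eps/x)},\qquad\Ex e(U)\le x^2e(H).
\]
\end{lemma}

\begin{proof}
Give every vertex weight $x$, and process the vertices in a fixed order. When $v$ is reached, call its current weight $X_v$, and put $v$ into $U$ with probability $1-e^{-X_v}$. If $v$ enters $U$, set the weights of its later light neighbours to zero. Otherwise multiply them by $e^{X_v}$. Then $U$ spans no light edge, and each weight is a martingale.

Let $uv$ be an edge with $u$ before $v$. No vertex is a light neighbour of both, so the product of their weights is a martingale until $u$ is reached. It follows that $\Ex[X_uX_v]=x^2$. If $uv$ is not light, then processing $u$ leaves the weight of $v$ unchanged, and so $\Pr[u,v\in U]\le x^2$. This proves the second bound.

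If $X_v>0$, then $\log(X_v/x)$ is the sum of $X_u$ over the earlier light neighbours $u$ of $v$. Hence $\Ex[X_v\log(X_v/x)]\le x^2\deg(v)$, and the quantity inside this expectation is nonnegative. Therefore
\[
\Pr[v\in U]\ge(1-\eps)\Ex[X_v\mathbf 1_{X_v\le\eps}]\ge(1-\eps)x-\frac{x^2\deg(v)}{\log(\eps/x)} .
\]
Summing over $v$ proves the first bound.
\end{proof}

Now let $c,y,r,k$ and $G$ be as in Theorem \ref{sizes}. Put $m=n/d$ and $\sigma=1-c\lfloor y\rfloor>0$. Fix $0<\eps<1/100$ so small that $\theta=1/(1-16\eps)$ satisfies $\theta(y+\eps)<\lfloor y\rfloor+1$. Fix an integer $\Lambda\ge(y+3y/\sigma+1)/\eps$, and define the constants
\[
T=\frac{\Lambda+2}\eps,\qquad L=\frac T\eps e^{T/\eps},\qquad\gamma=\frac{\eps^3}{L^2},\qquad\Lambda'=\frac{1+L/\eps}\eps .
\]
Implied constants may depend on $c,y,\eps$ and $\Lambda$.

Let $V$ be the set of vertices of degree at most $\Delta=d/\eps$, so that $|V|\ge(1-\eps)n$. From now on we work in $G[V]$. Put $M(u,v)=|N(u)\cap N(v)|/\Delta$. This function has the form required by Lemma \ref{turan}, it takes values in $[0,1]$, and $\sum_uM(u,v)\le\Delta$. An edge $uv$ is {\em heavy} if $M(u,v)\ge\gamma$, and {\em light} otherwise.

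\begin{definition}
For $R\subset V$, let $V_R$ be the set of $v\in V$ such that $v$ has no light neighbour in $R$, has at most $\Lambda$ neighbours in $R$, and satisfies $\sum_{u\in R}M(u,v)\le\Lambda'$. We call $R$ a {\em reserve} if $R\subset V_R$.
\end{definition}

Shrinking $R$ can only enlarge $V_R$, so subsets of reserves are reserves. We will draw the vertices of our independent sets from reserves, and we first show that reserves are plentiful. We use a theorem of Caro and Hansberg \cite{CH}: a graph with $N$ vertices and average degree $\bar d$ has an induced subgraph with maximum degree at most $\Lambda$ and at least $(\Lambda+1)N/(\lceil\bar d\rceil+\Lambda+1)$ vertices.

\begin{lemma}\label{reserves}
There are at least $d^te^{-O(m)}$ reserves of size $t=\lfloor(1-15\eps)\Lambda m\rfloor$.
\end{lemma}

\begin{proof}
Let $W$ contain each vertex of $V$ independently with probability $p=L/d$. Form $W'$ by removing every $v$ with $\sum_{u\in W}M(u,v)>\Lambda'$, and every endpoint of a light edge that lies in a triangle of $G[W]$. Given $v\in W$, Markov's inequality bounds the probabilities of these two events by $(1+p\Delta)/\Lambda'=\eps$ and $\gamma\Delta^2p^2=\eps$. So $\Ex|W'|\ge(1-3\eps)Lm$, while $\Ex e(W')\le L^2m/2$.

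Let $X$ be the maximum of $|U|-e(U)/T$ over the sets $U\subset W'$ that span no light edge. Lemma \ref{process}, with $x=T/L$, gives
\[
\Ex X\ge(1-4\eps)Tm-\eps Tm-Tm/2=(1-10\eps)Tm/2 .
\]
Since $0\le X\le|W|$, we have $\Ex X^2=O(m^2)$. By the Cauchy--Schwarz inequality, $X\ge(1-11\eps)Tm/2$ with probability $\Omega(1)$.

On this event, let $U$ attain $X$. Then $|U|\ge Tm/4$. If $e(U)>0$, then the AM--GM inequality gives $X\le T|U|^2/(4e(U))$. So in every case $G[U]$ has average degree at most $|U|/((1-11\eps)m)$. By the Caro--Hansberg theorem, $U$ has a subset with maximum degree at most $\Lambda$ and size at least
\[
\frac{\Lambda}{\frac1{(1-11\eps)m}+\frac{\Lambda+2}{|U|}}\ge\frac{\Lambda m}{\frac1{1-11\eps}+4\eps}\ge(1-15\eps)\Lambda m .
\]
This subset is a reserve. Thus $W$ contains a reserve of size $t$ with probability $\Omega(1)$. A fixed $t$-set lies in $W$ with probability $p^t$, so there are $\Omega(p^{-t})$ such reserves.
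\end{proof}

For $0\le\beta\le\infty$, let $b_\beta(u,v)$ be $\infty$ on light edges, $M(u,v)+\beta$ on heavy edges, and $M(u,v)$ when $u\not\sim v$. Define
\[
Z_\beta(\ell,s)=\frac1{d^s\,\ell!}\sum_R\ \sum_{v_1,\dots,v_\ell\in V_R}\exp\Big(-\sum_{i<j}b_\beta(v_i,v_j)\Big),
\]
where $R$ ranges over the reserves of size $s$. Write $Z=Z_\infty$. Only lists whose entries form an independent set contribute to $Z$, although entries may repeat. Since $n^s/s!\le d^se^m$ for every $s$, the sum is at most $e^{2m}d^\ell$ even if all the exponential factors are replaced by $1$.

\begin{lemma}\label{harden}
Let $\beta_0=\log(r\log d)$. If $2\le\ell=O(m)$ and $Z_{\beta_0}(\ell,s)\ge d^{-O(m)}$, then $Z(\ell,s)\ge e^{-O(m)}Z_{\beta_0}(\ell,s)$.
\end{lemma}

\begin{proof}
Put $g(\beta)=\log(e^{2m}d^\ell/Z_\beta(\ell,s))$. Choose $(R,v_1,\dots,v_\ell)$ with probability proportional to its term in $Z_\beta(\ell,s)$. Then $g'(\beta)$ is the expected number of pairs $i<j$ for which $v_iv_j$ is a heavy edge. Also $Y=\sum_{i<j}M(v_i,v_j)$ satisfies $\Ex Y\le\log\Ex e^Y\le g(\beta)$.

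Given $R$ and $v_3,\dots,v_\ell$, the probability that $(v_1,v_2)=(u,v)$ is $\lambda_u\lambda_ve^{-b_\beta(u,v)}$ for some weights $\lambda\ge0$. By Lemma \ref{turan}, the conditional probability that $v_1v_2$ is heavy is at most
\[
\frac{e^{-\beta}}\gamma\sum_{u\sim v}M(u,v)\lambda_u\lambda_v\le\frac{re^{-\beta}}\gamma\sum_{u\not\sim v}M(u,v)\lambda_u\lambda_v\le\frac{re^{1-\beta}}\gamma\sum_{u,v}M(u,v)\lambda_u\lambda_ve^{-b_\beta(u,v)} .
\]
The last sum is the conditional expectation of $M(v_1,v_2)$. Averaging and summing over all pairs gives $g'(\beta)\le\gamma^{-1}re^{1-\beta}g(\beta)$. Hence $g(\infty)\le g(\beta_0)\exp(e/(\gamma\log d))$. Since $g(\beta_0)=O(m\log d)$, we conclude that $g(\infty)\le g(\beta_0)+O(m)$.
\end{proof}

\begin{lemma}\label{transfer}
Suppose that $2\le\ell+j=O(m)$, that $s-j\ge(1-16\eps)\Lambda m$, and that $Z(\ell,s)\ge d^{-m}$. Then
\[
Z(\ell+j,s-j)\ge d^{\,\tau-o(m)}Z(\ell,s),\qquad\text{where }\ \tau=\sum_{i=\ell}^{\ell+j-1}\big(1-c\lfloor\theta i/m\rfloor\big).
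\]
\end{lemma}

\begin{proof}
Take $(R,v_1,\dots,v_\ell)$ contributing to $Z(\ell,s)$. We move $j$ vertices from $R$ to the list, one at a time. Suppose that the list currently has $i$ entries. Each entry lies in $V_R$, so it has at most $\Lambda$ neighbours in $R$. At least $s-j$ vertices of $R$ have not been moved, and so one of them is adjacent to at most $\lfloor i\Lambda/(s-j)\rfloor\le\lfloor\theta i/m\rfloor$ entries. Move the first such vertex in a fixed ordering of $V$.

Let $B$ be the set of moved vertices. Then $R\setminus B$ is a reserve, and the longer list lies in $V_{R\setminus B}$ and spans no light edge. The sum of $M$ over pairs of entries has grown by at most $(\ell+j)\Lambda'=O(m)$. These statements hold for each of the $j!$ orders in which $B$ can be appended, and the new reserve and list determine the old ones. Therefore
\[
Z_{\beta_0}(\ell+j,s-j)\ge Z(\ell,s)\,d^{\,j}\binom{\ell+j}j^{-1}\exp\Big(-\beta_0\sum_{i=\ell}^{\ell+j-1}\lfloor\theta i/m\rfloor-O(m)\Big).
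\]
The binomial coefficient is $e^{O(m)}$, and $\beta_0=(c+o(1))\log d$. Lemma \ref{harden} completes the proof.
\end{proof}

It remains to show that the lists we have counted are not dominated by those with many repeated entries. We do this by finding a reserve size at which lengthening the list gains more than repetitions can account for.

\medskip\noindent{\bf Proof of Theorem \ref{sizes}.}
The upper bound was proved in the introduction. Lemma \ref{reserves} says that $Z(0,t)\ge e^{-O(m)}$. Put $s_0=t-k$ and $\psi_\theta=\int_0^y(1-c\lfloor\theta x\rfloor)\,dx\ge\sigma y$. Lemma \ref{transfer}, with $\ell=0$ and $j=k$, gives
\begin{equation}\label{start}
Z(k,s_0)\ge d^{(\psi_\theta-o(1))m}\ge1 .
\end{equation}
Put $h=\lceil\eps m\rceil$, and let $s$ be the first term of the sequence $s_0,s_0-h,s_0-2h,\dots$ for which
\begin{equation}\label{flat}
Z(k,s-h)\le d^{\sigma h/2}Z(k,s).
\end{equation}
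Each earlier step multiplies $Z(k,\cdot)$ by more than $d^{\sigma h/2}$, while $Z(k,\cdot)\le e^{2m}d^k$ always. Hence $s_0-s\le3k/\sigma$ and $Z(k,s)\ge Z(k,s_0)$. The choice of $\Lambda$ now ensures that $s-h\ge(1-16\eps)\Lambda m$. The choice of $\eps$ ensures that $\lfloor\theta i/m\rfloor\le\lfloor y\rfloor$ for $i<k+h$. So Lemma \ref{transfer} gives
\begin{equation}\label{gain}
Z(k+h,s-h)\ge d^{\sigma h-o(m)}Z(k,s).
\end{equation}

Consider a list of length $k+h$ with at most $k$ distinct entries. Some $k$ positions carry all its values, and the other $h$ entries can then be chosen in at most $k^h$ ways. Deleting entries cannot decrease the exponential factor. So these lists contribute at most
\[
\binom{k+h}h\frac{k!\,k^h}{(k+h)!}\,Z(k,s-h)=\frac{k^h}{h!}\,Z(k,s-h)\le e^kd^{\sigma h/2}Z(k,s)
\]
to $Z(k+h,s-h)$, by \eqref{flat}. Comparing with \eqref{gain}, we see that for large $d$ the other lists contribute at least $Z(k,s)$.

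Each of those other lists has $k$ positions whose entries form an independent $k$-set. Their contribution is therefore at most $e^m\,i_k(G)\,n^h/h!\le e^{2m}d^h\,i_k(G)$. Together with \eqref{start}, this gives
\[
i_k(G)\ge d^{(\psi_\theta-\eps-o(1))m}.
\]
Since $\psi_\theta\to\psi$ as $\eps\to0$, the theorem follows. \qed

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
Again only the lower bound remains. Replacing $G$ by many disjoint copies of itself leaves $(\log i(G))/n$ unchanged, so we may assume that $n/d\to\infty$. Passing to a subsequence, we may also assume that $\log r/\log d$ tends to a limit $c\in[0,1]$.

If $c=0$, then $\Phi(d,r)=(1+o(1))\log^2d/(2\log r)$. Since $\log\log d=o(\log r)$, the result follows from \eqref{quadratic}.

If $c>0$, then $\Phi(d,r)/\log d\to\sum_{j\ge0}\max\{1-jc,0\}$. Fix $\eta>0$ and put $c'=\min\{1,c+\eta\}$, so that $r\le d^{c'}$ for large $d$. Applying Theorem \ref{sizes} with $c'$, and letting $y$ increase to $\lceil1/c'\rceil$, gives
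\[
\log i(G)\ge\Big(\sum_{j\ge0}\max\{1-jc',0\}-o(1)\Big)\frac nd\log d .
\]
Letting $\eta\to0$ finishes the proof. \qed

\end{document}
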